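\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace,enumerate}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{{(t)}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dom}{\textsf{DOkMed}\xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the constant approximation for\\ dynamic ordered $k$-median}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \emph{dynamic ordered $k$-median}, $k$ mobile facilities serve a set of clients that changes over $T$ time steps. A solution pays an ordered service cost at each step, plus $\gamma$ times the distance the facilities travel. Deng, Li and Rabani gave an $82.66(1+\delta)$-approximation for $T=2$, and an $(82.66+6\gamma/\epsilon)(1+\delta)$-approximation for constant $T\geq3$ when all weights are at least $\epsilon$. We give a short, self-contained proof of this theorem. It bounds the tail of each client's service distance after rounding a single flow, and then applies Jensen's inequality. The resulting algorithm is deterministic, and its factors are $34(1+\delta)$ and $(34+4\gamma/\epsilon)(1+\delta)$.
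\end{abstract}

\section{Introduction}

A center-based clustering problem asks for $k$ facilities in a metric space that lie close to a given set of clients. The $k$-median objective adds up the distances from the clients to their nearest facilities, and the $k$-center objective takes the largest of them. Both are instances of the \emph{ordered $k$-median} objective, which sorts the distances from largest to smallest and takes their inner product with a non-increasing weight vector.

When the clients change over time, the facilities may follow them, but moving has a price. Deng, Li and Rabani~\cite{DLR} introduced the following model of this trade-off.

\begin{definition}
(\dom). An instance of $T$-\dom consists of a finite metric space $(X,d)$, an integer $k\geq1$, a number $\gamma>0$ and, for each $t\in[T]$, clients $C_t\subseteq X$, candidate locations $F_t\subseteq X$ and a non-increasing vector $w_t\in\R_{\geq0}^{|C_t|}$. A solution chooses for each $t$ a multi-set $A_t$ of $k$ elements of $F_t$. The objective, to be minimized, is
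\[
\sum_{t=1}^T\cost_t(A_t)+\gamma\sum_{t=1}^{T-1}m(A_t,A_{t+1}),
\qquad\text{where }\cost_t(A)=w_t^\top\big(d(j,A)\big)_{j\in C_t}^{\downarrow}.
\]
Here $v^\downarrow$ lists the entries of $v$ in non-increasing order, and $m(A,A')$ is the least total length of a perfect matching between $A$ and $A'$.
\end{definition}

Their main theorem \cite[Theorems~1 and~8 of the arXiv version]{DLR} gives a randomized $82.66(1+\delta)$-approximation for $T=2$. For constant $T\geq3$ it gives an $(82.66+6\gamma/\epsilon)(1+\delta)$-approximation, provided every entry of every $w_t$ is at least $\epsilon$. The running time is $\prod_t(|F_t|+|C_t|)^{O(1/\delta)}$. The purpose of this paper is to prove that theorem more simply.

\subsection{Our results}

\begin{theorem}\label{thm:informal}
(Informal; see Theorem~\ref{thm:main}). For each constant $\delta\in(0,1]$, $2$-\dom has a deterministic polynomial-time $34(1+\delta)$-approximation. For constant $T\geq3$, if each of $w_2,\dots,w_{T-1}$ has average entry at least $\epsilon>0$, then $T$-\dom has a deterministic polynomial-time $(34+4\gamma/\epsilon)(1+\delta)$-approximation.
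\end{theorem}

Taking $\delta=1/2$ gives the factors $51$ and $51+6\gamma/\epsilon$, which already imply the theorem of~\cite{DLR} for every value of their $\delta$. The only outside tools we use are linear programming and the integrality of network flows.

\subparagraph{Our techniques.}
Like~\cite{DLR}, we guess some information about the optimum, solve an LP and round a flow. Two changes remove most of the work.

The first concerns the rounding. The network in~\cite{DLR} has nested constraints on facilities, bundles and pairs of bundles. A unit of flow can enter a pair through one bundle and leave through the other. A rerouting procedure repairs this, but it distorts the marginals, and the analysis has to follow the distortion through several cases. We deal with each pair \emph{before} rounding: the fuller bundle takes from its partner just enough mass to reach one. The pair then needs no constraint of its own. Each bundle becomes a node of capacity one, and the facilities are read directly off the integral flow.

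The second concerns the objective. The analysis in~\cite{DLR} uses reduced cost functions, a decomposition into top-$\ell$ norms, and two charging budgets for each client. We instead write the ordered cost as $\int W(N(r))\,dr$, where $W$ is concave and $N(r)$ counts the clients at distance more than $r$ from the solution. We guess an upper bound on the optimum's $N$ and impose it in the LP. By Jensen's inequality, it then suffices to bound the probability that one client is far from the solution.

\subsection{Related work}

To our knowledge, the proof in~\cite{DLR} is the only earlier one. It builds on the constant approximation for ordered $k$-median by Byrka, Sornat and Spoerhase~\cite{BSS}; other constant approximations for the static problem are due to Chakrabarty and Swamy~\cite{CS18,CS19}. Coester, Huang and Mitzenmacher~\cite{CHM} recently studied clustering with movement costs in the online setting, where future clients are unknown. The paper~\cite{DLR} also treats a dynamic $k$-supplier problem, which we do not consider.

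Most of our individual ingredients have precedents. Filtering goes back to Lin and Vitter~\cite{LV}, and filtering by a quantile radius, as we do, also appears in Christou's work on stochastic $k$-server~\cite{Chr}. Bundles whose radius is half the distance to the nearest filtered client, their greedy pairing, and the resulting backup facility within five times that radius come from Charikar and Li~\cite{CL} and its use in~\cite{BSS}. We take from~\cite{DLR} the rule of pairing only nearest neighbors, the layered network with two copies of each location, and the idea of charging movement inside a time step to the fractional service cost. Shifting mass between filtered clients is a step in the $k$-median algorithm of Charikar, Guha, Tardos and Shmoys~\cite{CGTS}, and disjoint bundles of mass one are used for fault-tolerant $k$-median by Hajiaghayi et al.~\cite{HHLLS}.

Guessing a monotone sequence over geometric distance classes is due to Aouad and Segev~\cite{AS}; see also~\cite{BSS,CS19}. The integral formula for the ordered cost is the standard layer-cake identity, whose top-$\ell$ form is used, for instance, by Ibrahimpur and Swamy~\cite{IS}. Our contribution is the transfer rule, with the guarantee at every radius stated in Lemma~\ref{lem:bundle}, and the short proof that this guarantee allows.

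\subsection{Organization}

Section~\ref{sec:main} contains the whole proof. We set up the LP in Section~\ref{sec:lp}, round it in Section~\ref{sec:round}, and derive the approximation factor in Section~\ref{sec:analysis}. A routine discretization lemma is proved in Section~\ref{sec:missing}. Section~\ref{sec:future} mentions two open questions.

\section{A constant approximation for \dom}\label{sec:main}

Fix $\delta\in(0,1]$. We assume that every $C_t$ is non-empty; a step without clients simply needs no guess and no bundles. For a vector $v$ indexed by locations and a set $S$ of locations, write $v(S)=\sum_{i\in S}v(i)$. Let $B_t(j,r)=\{i\in F_t:d(i,j)\leq r\}$.

\subsection{LP relaxation}\label{sec:lp}

For a non-empty multi-set $A$ of elements of $F_t$, let
\[
N_{t,A}(r)=|\{j\in C_t:d(j,A)>r\}|.
\]
For integers $0\leq s\leq|C_t|$, let $W_t(s)$ be the sum of the first $s$ entries of $w_t$. Extend $W_t$ linearly between these integers, and keep it constant beyond $|C_t|$. Then $W_t$ is concave and non-decreasing with $W_t(0)=0$, so
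\begin{equation}\label{eq:scale}
W_t(\lambda u)\leq\lambda W_t(u)\qquad\text{for }\lambda\geq1,\ u\geq0.
\end{equation}
The $s$-th largest service distance exceeds $r$ exactly when $s\leq N_{t,A}(r)$. Multiplying the indicator of this event by the $s$-th weight, summing over $s$ and integrating over $r$, we get
\begin{equation}\label{eq:layer}
\cost_t(A)=\int_0^\infty W_t\big(N_{t,A}(r)\big)\,dr.
\end{equation}

A \emph{profile} for step $t$ is a step function $\varphi:[0,\infty)\to[0,|C_t|]$ whose steps are closed on the left. The next lemma says that few profiles suffice to approximate every $N_{t,A}$ from above. Its proof is in Section~\ref{sec:missing}.

\begin{lemma}\label{lem:guess}
Let $n_t=|F_t|+|C_t|$. One can efficiently list a family $\Phi_t$ of $(n_t/\delta)^{O(1/\delta)}$ profiles, each with $O(\delta^{-1}\log(n_t/\delta))$ steps, such that for every $A$ some $\varphi\in\Phi_t$ satisfies
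\[
N_{t,A}\leq\varphi\qquad\text{and}\qquad\int_0^\infty W_t(\varphi(r))\,dr\leq(1+\delta)\,\cost_t(A).
\]
\end{lemma}

In the relaxation, $y^\pt(i)$ is the fractional number of facilities at $i\in F_t$, and $z^\pt_{ii'}$ is the amount that moves from $i\in F_t$ to $i'\in F_{t+1}$. Define the \emph{tail} of a client $j\in C_t$ by
\[
\tau_j^\pt(r)=\max\big\{0,\;1-y^\pt(B_t(j,r))\big\}.
\]
For a choice of profiles $\varphi=(\varphi_1,\dots,\varphi_T)$, we minimize the movement over $y,z\geq0$:
\begin{alignat*}{2}
\min\quad&M(z)=\sum_{t=1}^{T-1}\sum_{i\in F_t}\sum_{i'\in F_{t+1}}d(i,i')z^\pt_{ii'}\tag{$\mathrm{LP}(\varphi)$}\label{lp}\\
\text{s.t.}\quad&y^\pt(F_t)=k&\qquad&\forall t\in[T]\\
&\textstyle\sum_{i'}z^\pt_{ii'}=y^\pt(i)&&\forall t\in[T-1],\ i\in F_t\\
&\textstyle\sum_{i}z^\pt_{ii'}=y^{(t+1)}(i')&&\forall t\in[T-1],\ i'\in F_{t+1}\\
&\textstyle\sum_{j\in C_t}\tau_j^\pt(r)\leq\varphi_t(r)&&\forall t\in[T],\ r\geq0.
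\end{alignat*}
Tails are non-increasing, so the last constraint is needed only at the left endpoints of the steps of $\varphi_t$. With an auxiliary variable for each maximum, this is an LP of polynomial size. If $y^\pt$ is the multiplicity vector of a multi-set $A$, then the left side of the last constraint is exactly $N_{t,A}(r)$.

Now fix a feasible $y$ and a step $t$, and drop $t$ from the notation. For $j\in C$, let $x_j\leq y$ be the unit of mass nearest to $j$, obtained by taking mass from $y$ in order of distance from $j$ until the total is one. Thus
\begin{equation}\label{eq:unit}
x_j(B(j,r))=1-\tau_j(r)\qquad\text{and}\qquad\sum_{i\in F}d(i,j)\,x_j(i)=\int_0^\infty\tau_j(r)\,dr.
\end{equation}
Let $\rho_j=\min\{r\geq0:\tau_j(r)\leq1/2\}$ be the median distance of this unit from $j$. A \emph{bundle} is a vector $\mu\in\R_{\geq0}^F$ with $\mu(F)\leq1$. Algorithm~\ref{alg:bundle} selects a set $J\subseteq C$ of \emph{leaders} and gives a bundle to each. If there is only one leader $a$, we set $R_a=\infty$ and skip the last loop.

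\begin{algorithm}[hbt!]
\caption{FILTER\&TRANSFER}\label{alg:bundle}
\DontPrintSemicolon
$J\leftarrow\emptyset$\;
\For{$j\in C$ in non-decreasing order of $\rho_j$}{
  add $j$ to $J$ unless some $a\in J$ has $d(j,a)\leq2\rho_j$\;}
\For{$a\in J$}{
  $\pi(a)\leftarrow$ a nearest other leader,\quad $R_a\leftarrow d(a,\pi(a))/2$\;
  $\nu_a\leftarrow x_a$ restricted to $\{i:d(i,a)<R_a\}$,\quad $\eta_a\leftarrow1-\nu_a(F)$,\quad $\mu_a\leftarrow\nu_a$\;}
\For{$h\in J$ in non-decreasing order of $R_h$}{
  \If{$h$ and $\pi(h)$ are both unpaired}{
    pair them, and name them $a,b$ so that $\eta_a\leq\eta_b$\;
    transfer any part of $\mu_b$ of total mass $\eta_a$ to $\mu_a$ (the mass stays at its locations)\;}}
\Return $J$ and $\{\mu_a\}_{a\in J}$\;
\end{algorithm}

\begin{lemma}\label{lem:bundle}
Algorithm~\ref{alg:bundle} returns bundles with $\sum_{a\in J}\mu_a\leq y$ and the following properties.
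\begin{enumerate}[(1)]
\item For every $j\in C$ and $r\geq0$, some $b\in J$ has $\mu_b(B(j,17r))\geq1-2\tau_j(r)$.
\item $\sum_{a\in J}\sum_{i\in F}d(i,a)\,\mu_a(i)\leq2\sum_{j\in C}\int_0^\infty\tau_j(r)\,dr$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the first loop, distinct leaders $a,b$ satisfy $d(a,b)>2\max\{\rho_a,\rho_b\}$, so $R_a>\rho_a$. By~\eqref{eq:unit},
\begin{equation}\label{eq:inner}
\nu_a(B(a,s))=1-\tau_a(s),\quad\text{and hence}\quad\eta_a\leq\tau_a(s),\qquad\text{for }0\leq s<R_a.
\end{equation}
Taking $s=\rho_a$ gives $\eta_a\leq1/2$. So each $\nu_a$ has mass at least $1/2$, and all the transfers are possible. In each pair the receiver ends with mass exactly one, and no leader $a$ gives away more than $\eta_a$. The vectors $\nu_a\leq y$ have disjoint supports, since $R_a+R_b\leq d(a,b)$. Transfers preserve their sum, so $\sum_a\mu_a\leq y$.

For (1), we first show that
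\begin{equation}\label{eq:leader}
\text{for every $a\in J$ and $s\geq0$, some $b\in J$ has }\ \mu_b(B(a,5s))\geq1-2\tau_a(s).
\end{equation}
If $s<R_a$, take $b=a$: by~\eqref{eq:inner}, $\mu_a(B(a,s))\geq\nu_a(B(a,s))-\eta_a\geq1-2\tau_a(s)$. Suppose $s\geq R_a$. Once the last loop has handled $a$, one of $a,\pi(a)$ belongs to a pair $\{h,\pi(h)\}$ with $R_h\leq R_a$. Both members of this pair are within $2R_a+2R_h\leq4R_a$ of $a$, and $R_{\pi(h)}\leq R_h$. So $\nu_h$ and $\nu_{\pi(h)}$ are supported in $B(a,5R_a)$, and the receiver $b$ of the pair has $\mu_b(B(a,5s))=1$. This proves~\eqref{eq:leader}.

Now take any $j$ and $r$. If $r<\rho_j$, then $\tau_j(r)>1/2$ and (1) is trivial. Otherwise some leader $a$, possibly $j$ itself, has $d(j,a)\leq2\rho_j\leq2r$. Then $B(j,r)\subseteq B(a,3r)$, so $\tau_a(3r)\leq\tau_j(r)$. Also $B(a,15r)\subseteq B(j,17r)$. Applying~\eqref{eq:leader} with $s=3r$ gives (1).

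For (2), the left side equals $\sum_a\sum_i d(i,a)\nu_a(i)$ before the transfers. A pair $\{h,\pi(h)\}$ transfers mass at most $\eta_h$ between leaders at distance $2R_h$. By the triangle inequality, this adds at most
\[
2R_h\eta_h\leq2\sum_i d(i,h)\big(x_h(i)-\nu_h(i)\big),
\]
where we used that $x_h-\nu_h$ has mass $\eta_h$, all at distance at least $R_h$ from $h$. The final value is therefore at most $2\sum_{a\in J}\sum_i d(i,a)x_a(i)$, and~\eqref{eq:unit} gives (2).
\end{proof}

\subsection{Flow-based LP rounding}\label{sec:round}

Let $(y,z)$ be feasible for \ref{lp}. Run Algorithm~\ref{alg:bundle} at each step $t$ to get leaders $J_t$ and bundles $\mu_a^\pt$. We build an acyclic network together with a flow $f$ of value $k$.

\begin{enumerate}[Step 1.]
\item For each $t$, create an \emph{arrival} node $i_t^-$ and a \emph{departure} node $i_t^+$ for every $i\in F_t$, and a \emph{hub} $a_t$ for every $a\in J_t$. Each hub has capacity one, and there are no other capacities.
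\item Send $\mu_a^\pt(i)$ along each of the arcs $i_t^-\to a_t$ and $a_t\to i_t^+$. Send the remainder $y^\pt(i)-\sum_a\mu_a^\pt(i)\geq0$ along the arc $i_t^-\to i_t^+$.
\item For $t<T$, $i\in F_t$ and $i'\in F_{t+1}$, send $z^\pt_{ii'}$ along the arc $i_t^+\to(i')_{t+1}^-$.
\item Send $y^{(1)}(i)$ from the source to each $i_1^-$, and $y^{(T)}(i)$ from each $i_T^+$ to the sink.
\end{enumerate}

Flow is conserved by the LP constraints, and hub $a_t$ carries $\mu_a^\pt(F_t)\leq1$. In an acyclic network with integer capacities, any flow of integer value $k$ can be written in polynomial time as a convex combination of polynomially many feasible integral flows of value $k$. (This is the integrality of the flow polytope together with the algorithmic Carath\'eodory theorem~\cite{Sch}; node capacities are handled by splitting nodes.) Decompose $f$ in this way, and draw an integral flow $g$ according to the coefficients, so that $\E[g]=f$.

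The flow $g$ splits into $k$ source--sink paths, each with one arrival node and one departure node per step. Let $A_1$ be the multi-set of their departure locations at step $1$. For $t\geq2$, let $A_t$ be the multi-set of their arrival locations at step $t$. This is a feasible solution.

\begin{lemma}\label{lem:round}
The random solution $\{A_t\}_{t=1}^T$ has the following properties.
\begin{enumerate}[(1)]
\item $\E[N_{t,A_t}(17r)]\leq2\varphi_t(r)$ for all $t\in[T]$ and $r\geq0$.
\item $\E\big[\sum_{t=1}^{T-1}m(A_t,A_{t+1})\big]\leq M(z)+4\sum_{t=2}^{T-1}\int_0^\infty\varphi_t(r)\,dr$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), fix $j\in C_t$, put $S=B_t(j,17r)$, and take the leader $b$ from Lemma~\ref{lem:bundle}(1). Let $Y$ be the total flow of $g$ on the arcs $i_t^-\to b_t$ with $i\in S$; if $t=1$, use the arcs $b_1\to i_1^+$ instead. The hub has capacity one, so $Y\in\{0,1\}$. Moreover $\E[Y]=\mu_b^\pt(S)$, and $Y=1$ implies that $A_t$ meets $S$. Hence
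\[
\Pr[d(j,A_t)>17r]\leq1-\mu_b^\pt(S)\leq2\tau_j^\pt(r).
\]
Summing over $j$ and using the last LP constraint gives (1).

For (2), place each node other than the source and sink at its point of $X$, and let the length of an arc be the distance between its ends. Follow each path from its departure node at step $1$ to its arrival node at step $T$. On the way it visits its locations in $A_1,\dots,A_T$ in order. By the triangle inequality, $\sum_t m(A_t,A_{t+1})$ is at most the total length of these $k$ subpaths. They use only arcs between consecutive steps and arcs inside steps $2,\dots,T-1$. Their total length is linear in $g$, so its expectation is
\[
M(z)+2\sum_{t=2}^{T-1}\sum_{a\in J_t}\sum_{i\in F_t}d(i,a)\,\mu_a^\pt(i).
\]
Lemma~\ref{lem:bundle}(2) and the last LP constraint now give (2).
\end{proof}

\subsection{Analysis}\label{sec:analysis}

The algorithm tries every $\varphi\in\Phi_1\times\dots\times\Phi_T$. Whenever \ref{lp} is feasible, it computes an optimal $(y,z)$, builds and decomposes the flow $f$, and evaluates the solution given by each integral flow in the decomposition. It returns the cheapest solution found.

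\begin{theorem}\label{thm:main}
The algorithm is deterministic and runs in time $\prod_{t=1}^T\big((|F_t|+|C_t|)/\delta\big)^{O(1/\delta)}$ times a polynomial in the input size. For $T=2$, it is a $34(1+\delta)$-approximation. For $T\geq3$, if each of $w_2,\dots,w_{T-1}$ has average entry at least $\epsilon>0$, it is a $(34+4\gamma/\epsilon)(1+\delta)$-approximation.
\end{theorem}

\begin{proof}
The running time follows from Lemma~\ref{lem:guess}. Let $\{O_t\}_{t=1}^T$ be an optimal solution, and let $\varphi_t$ be the profile that Lemma~\ref{lem:guess} provides for $O_t$. Since $N_{t,O_t}\leq\varphi_t$, the multi-sets $O_t$ and optimal matchings between them form a feasible point of \ref{lp}. The LP optimum therefore has $M(z)\leq\sum_t m(O_t,O_{t+1})$. The output is no more expensive than the expected cost of the random solution $\{A_t\}$ for this $\varphi$, so it suffices to bound that expectation.

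For the service cost, we use~\eqref{eq:layer}, then Jensen's inequality with Lemma~\ref{lem:round}(1), then~\eqref{eq:scale} and Lemma~\ref{lem:guess}:
\[
\E[\cost_t(A_t)]=17\int_0^\infty\E\big[W_t(N_{t,A_t}(17r))\big]\,dr\leq17\int_0^\infty W_t(2\varphi_t(r))\,dr\leq34(1+\delta)\,\cost_t(O_t).
\]
For the movement cost, consider a step $1<t<T$. We have $W_t(|C_t|)\geq\epsilon|C_t|$, so concavity gives $W_t(u)\geq\epsilon u$ on $[0,|C_t|]$. Hence $\int_0^\infty\varphi_t(r)\,dr\leq(1+\delta)\,\cost_t(O_t)/\epsilon$. By Lemma~\ref{lem:round}(2), the expected objective is at most
\[
34(1+\delta)\sum_{t=1}^T\cost_t(O_t)+\gamma\sum_{t=1}^{T-1}m(O_t,O_{t+1})+\frac{4\gamma(1+\delta)}{\epsilon}\sum_{t=2}^{T-1}\cost_t(O_t).
\]
This proves the bound for $T\geq3$. For $T=2$ the last term is absent, and no assumption on the weights is used.
\end{proof}

\begin{remark}
The hypothesis on the weights is weaker than the one in~\cite{DLR}. It leaves $w_1$ and $w_T$ unrestricted, and at the other steps it allows, for example, 0-1 vectors with a constant fraction of ones.
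\end{remark}

\subsection{Missing proof}\label{sec:missing}

\begin{proof}[Proof of Lemma~\ref{lem:guess}]
Write $n=|C_t|$, $N=N_{t,A}$ and $W=W_t$. Set $\theta=\delta/4$, $q=1+\theta$ and $L=\lceil\log_q(n/\theta)\rceil$. Let $D=\max_{j\in C_t}d(j,A)$. If $D=0$, take $\varphi=0$. Otherwise put $r_\ell=Dq^{-\ell}$ for $0\leq\ell\leq L$, and define $\varphi$ as follows.
\begin{itemize}
\item On $[0,r_L)$ it equals $n$, and on $[D,\infty)$ it equals $0$.
\item On $[r_\ell,r_{\ell-1})$, for $1\leq\ell\leq L$, it equals $N(r_\ell)$ rounded up to a value in $\{n,nq^{-1},\dots,nq^{-L}\}$.
\end{itemize}
Such a function is determined by $D$, which is one of at most $|F_t||C_t|$ distances, and by a monotone sequence of $L$ exponents from $\{0,\dots,L\}$. Let $\Phi_t$ consist of all functions given by such data. Then $|\Phi_t|\leq|F_t||C_t|\binom{2L}{L}\leq|F_t||C_t|\,4^L=(n_t/\delta)^{O(1/\delta)}$.

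Since $N$ is non-increasing and vanishes on $[D,\infty)$, we have $N\leq\varphi$. For $\ell\geq1$ we have $N(r_\ell)\geq1>nq^{-L}$, so rounding multiplies $N(r_\ell)$ by at most $q$. For $r\in[r_\ell,r_{\ell-1})$ we have $r/q<r_\ell$, and thus $\varphi(r)\leq qN(r/q)$. By~\eqref{eq:scale} and~\eqref{eq:layer},
\[
\int_{r_L}^\infty W(\varphi(r))\,dr\leq q\int_0^\infty W(N(r/q))\,dr=q^2\,\cost_t(A).
\]
The interval $[0,r_L)$ contributes $r_LW(n)\leq(\theta D/n)\cdot nW(1)\leq\theta\,\cost_t(A)$, because the largest distance $D$ is multiplied by the first weight $W(1)$. Finally, $q^2+\theta\leq1+4\theta=1+\delta$.
\end{proof}

\section{Future work}\label{sec:future}

Deng, Li and Rabani~\cite{DLR} ask whether the dependence on $\gamma$ and $\epsilon$ can be avoided for $T\geq3$, and we do not answer this. In our proof it has a single source: a path may arrive at one location of a bundle and depart from another. A second question is whether the running time can be made polynomial in $T$. The rounding already is, and only the enumeration of profiles is exponential in $T$.

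\end{document}
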